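\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\tv}{{\widetilde v}}
\newcommand{\eps}{\epsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{Convergence to a L\'evy process with relative error, to all orders, for nonuniformly hyperbolic systems and billiards with cusps}
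\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For dispersing billiards with a flat cusp, Birkhoff sums converge to an $\alpha$-stable L\'evy process in the $\cM_1$ or $\cM_2$ topology, or after decoration of the jumps. We show that this approximation holds with relative error $o(1)$ for rare events of every polynomial order. For events requiring $k$ separated jumps of size $\lambda n^{1/\alpha}$, the exact range of validity is $\lambda=o(n^{(\alpha-1)/(k\alpha)})$. For bounded events, the range extends up to the ballistic scale for all $k$ if and only if an explicit function on the cusp has no zeros. At the ballistic scale the asymptotics are those of a L\'evy walk.

The results are proved for Young towers. In particular, the hypotheses of the invariance principle of Melbourne \& Varandas already imply the version with relative error.
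\end{abstract}

\section{Introduction}
\label{sec:intro}

Dispersing billiards~\cite{CM} are among the basic deterministic systems that obey probabilistic limit laws. When the table has a cusp at a flat point, trajectories are occasionally trapped for long runs of collisions, and Birkhoff sums become superdiffusive. Jung \& Zhang~\cite{JZ} proved an $\alpha$-stable law in this situation. Melbourne \& Varandas~\cite{MV} obtained the corresponding weak invariance principle (WIP) in the Skorohod $\cM_1$ and $\cM_2$ topologies, as part of a general theory for nonuniformly hyperbolic systems; see also~\cite{JPZ,MZ}. Their geometric conditions are necessary~\cite{JMPVZ,MV}. When the conditions fail, convergence is restored by decorating each jump with the shape of the excursion that caused it~\cite{CKM,FFMT,FFT}.

These theorems describe events whose probability stays away from zero. For random walks with independent heavy-tailed steps, much more is known. Large deviations are caused by one big jump~\cite{Heyde,HLMS}, and Rhee, Blanchet \& Zwart~\cite{RBZ} found exact asymptotics for sets of paths that need $k$ big jumps. An extension to a class of Markov additive processes is given in~\cite{CRZ}. For H\"older observables on Young towers, there are polynomial bounds of the optimal order for large deviations~\cite{AMM,GM,MN}. Precise large deviation formulas are available for heavy-tailed observables of Gibbs-Markov maps~\cite{IT} and of certain interval maps~\cite{LD26}. We know of no result of the type in~\cite{RBZ} for nonuniformly hyperbolic systems.

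In this paper, we prove that the WIP holds with small relative error for events with any number of jumps, and we determine how far into the tails this remains true. The answer differs from the one for random walks, because here a jump takes time.

\begin{example} \label{ex:JZ}
Let $Q\subset\R^2$ be a table as in~\cite{JZ}. Its boundary consists of dispersing $C^3$ curves $\Gamma_1,\dots,\Gamma_{n_0}$. The curves $\Gamma_1,\Gamma_2$ are graphs over the $s$-axis, equal to $\pm\beta^{-1}s^\beta$ for small $s\ge0$, where $\beta>2$. This is the only cusp, the curvature vanishes only at its vertex, and its axis meets $\Gamma_3$ perpendicularly. The collision map $T$ acts on $\Lambda=\partial Q\times[0,\pi]$ and preserves $d\mu=(2|\partial Q|)^{-1}\sin\theta\,dq\,d\theta$. Let $q'\in\Gamma_1$, $q''\in\Gamma_2$ be the arc length coordinates of the vertex, and put $\alpha=\beta/(\beta-1)\in(1,2)$.

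Let $v:\Lambda\to\R$ be H\"older with mean zero. Following~\cite{MV}, set
\[
\tv(\theta)=\tfrac12\{v(q',\theta)+v(q'',\pi-\theta)\},\qquad
I_v(s)=\int_0^s\tv(\theta)(\sin\theta)^{1/\alpha}\,d\theta .
\]
We assume that $\tv\not\equiv0$. Define the \emph{profile} $g:[0,1]\to\R$ and the constant $c$ by
\[
g\big(I_1(s)/I_1(\pi)\big)=I_v(s)/I_1(\pi),\qquad c=2^{1-\alpha}I_1(\pi)^\alpha/(\beta|\partial Q|).
\]
Let $L$ be the mean zero stable L\'evy process whose L\'evy measure $\nu$ is carried by $(0,\infty)$, with $\nu(r,\infty)=cr^{-\alpha}$. Let $W$ be the process $g(1)L$, with a copy of $rg$ inserted at each jump of $L$ of size $r$. Write $v_n=\sum_{j<n}v\circ T^j$, interpolate linearly to real times, and put $W_n(t)=n^{-1/\alpha}v_{nt}$ for $t\in[0,1]$.

We regard $W_n$ and $W$ as curves in $[0,1]\times\R$, with a metric that extends the $\cM_1$ metric (Section~\ref{sec:curves}). Let $O_k(\eps)$ be the set of curves that oscillate by at least $\eps$ on each of $k$ time intervals, separated by gaps of length at least $\eps$. A \emph{test function of order $k$} is a bounded, uniformly continuous function $\Phi$ vanishing outside some $O_k(\eps)$. For such $\Phi$, the quantity $\lambda^{k\alpha}\E\,\Phi(\lambda^{-1}W)$ has a finite limit as $\lambda\to\infty$. Hence the WIP with relative error, up to a level $\lambda_n\ge1$, is the statement
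\begin{equation} \label{eq:main}
\lim_{n\to\infty}\ \sup_{1\le\lambda\le\lambda_n}\lambda^{k\alpha}\Big|\int_\Lambda\Phi(\lambda^{-1}W_n)\,d\mu-\E\,\Phi(\lambda^{-1}W)\Big|=0 .
\end{equation}
The case $k=1$, $\lambda_n=1$ is equivalent to the ordinary WIP.

\begin{thm} \label{thm:B1}
Let $k\ge1$. Then~\eqref{eq:main} holds for all test functions of order $k$ if and only if $\lambda_n=o(n^{(\alpha-1)/(k\alpha)})$.
\end{thm}

Suppose that $g(1)>0$. If $\tv\ge0$, then $W$ is the completed graph of $g(1)L$, and Theorem~\ref{thm:B1} is a statement in the $\cM_1$ topology. If $0\le g\le g(1)$, it implies the same statement for $g(1)L$ in the $\cM_2$ topology. Taking $\lambda_n=1$ recovers the convergence results in~\cite[Theorems~1.3 and~1.4]{MV}.

As an illustration with $k=2$, the probability that $v_t$ oscillates by more than $x$ both on $[0,n/3]$ and on $[2n/3,n]$ is asymptotic to
\[
\big(\tfrac13\,c\,(\max g-\min g)^\alpha\, n x^{-\alpha}\big)^2
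\]
provided that $x/n^{1/\alpha}\to\infty$ and $x=o(n^{(\alpha+1)/(2\alpha)})$.

The range in Theorem~\ref{thm:B1} shrinks as $k$ grows, because one excursion of length comparable to $n$ can replace any number of jumps. Such an excursion usually produces a huge path, so one may hope for more when $\Phi$ has bounded support. There is a geometric criterion for this.

\begin{thm} \label{thm:B2}
The following are equivalent.
\begin{itemize}
\item[(a)] \eqref{eq:main} holds for all $k\ge1$, all boundedly supported test functions of order $k$, and all sequences $\lambda_n=o(n^{1-1/\alpha})$.
\item[(b)] $v(q',\theta)+v(q'',\pi-\theta)\neq0$ for all $\theta\in[0,\pi]$.
\end{itemize}
\end{thm}

The value $\lambda=n^{1-1/\alpha}$ is the ballistic scale, where $\lambda^{-1}W_n(t)=n^{-1}v_{nt}$. Here the duration of the excursions becomes visible. Let $O_k(\eps,b)$ be defined like $O_k(\eps)$, with the extra requirement that the oscillation on each gap is at most $b$ times its length. Extend $g$ to be constant on $(-\infty,0]$ and on $[1,\infty)$.

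\begin{thm} \label{thm:B3}
Let $\Phi$ be a test function of order $k$. If $k\ge2$, suppose that $\Phi$ vanishes outside $O_k(\eps,b)$ for some $\eps>0$ and $b<\min|\tv|$. Then
\[
n^{k(\alpha-1)}\int_\Lambda\Phi(n^{-1}v_{n\,\cdot})\,d\mu\to
\int\Phi\Big(t\mapsto\sum_{l=1}^k r_l\Big\{g\Big(\frac{t-s_l}{r_l}\Big)-g\Big(\frac{-s_l}{r_l}\Big)\Big\}\Big)\,ds\,\nu^k(dr),
\]
where the integral is over increasing sequences of disjoint intervals $[s_l,s_l+r_l]$ that meet $[0,1]$.
\end{thm}
\end{example}

\begin{rmk}
(a) For $k=1$ and linear $g$, the limit in Theorem~\ref{thm:B3} is a path version of the non-normalizable density found for L\'evy walks in the physics literature~\cite{RDHB}.
\\[.5ex]
(b) Two questions remain open when $\tv$ has zeros and $k\ge2$: the exact range for boundedly supported test functions, and the asymptotics of order $k$ at the ballistic scale. We also do not treat events that need several jumps at the same macroscopic time.
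\end{rmk}

\paragraph{Strategy of proof}
We cut the orbit into blocks at its returns to the base of a Young tower. A maximal inequality shows that, outside an event of order $k+1$, the path is determined by at most $k$ long blocks. These are asymptotically independent, and each has the typical shape with conditional probability tending to one. It remains to decide whether one block can serve two of the $k$ separated intervals, and this is what fixes the range. The division into big and small jumps follows the pattern of~\cite{HLMS,RBZ}. The maximal inequality adapts classical arguments of Ottaviani and Hoffmann-J{\o}rgensen~\cite{HJ}.

Section~\ref{sec:prel} describes the setting, and Section~\ref{sec:results} states the general results. Short blocks are treated in Section~\ref{sec:short} and long blocks in Section~\ref{sec:long}. The general results are proved in Sections~\ref{sec:proof} and~\ref{sec:CMZproof}, and are applied to Example~\ref{ex:JZ} in Section~\ref{sec:JZ}.

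\paragraph{Notation}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, and $A\sim B$ if $A/B\to1$. Throughout, $x=\lambda n^{1/\alpha}$, so $\lambda^{-\alpha}=nx^{-\alpha}$ and $\lambda^{-1}W_n(t)=x^{-1}v_{nt}$.

\section{Preliminaries}
\label{sec:prel}

\subsection{Young towers}

Let $T$ preserve a Borel probability measure $\mu$ on a bounded metric space $\Lambda$. We assume that $T$ is modelled by a Young tower~\cite{Young}, and use only the following properties.

There is a set $Y\subset\Lambda$ with a probability measure $\mu_Y$, a countable partition, and a function $R:Y\to\Z^+$ that is constant on partition elements and has finite mean $\bar R$. The map $F=T^R:Y\to Y$ preserves $\mu_Y$. The measure $\mu$ is the image under $(y,\ell)\mapsto T^\ell y$ of
\[
\PP=(\mu_Y\times\text{counting})/\bar R\quad\text{on}\quad\Delta=\{(y,\ell):0\le\ell<R(y)\}.
\]
An \emph{$m$-cylinder} is obtained by prescribing the partition elements containing $y,\dots,F^{m-1}y$. Let $\cB_m$ be the $\sigma$-algebra generated by the $m$-cylinders, and let $\cB_\infty$ be generated by all cylinders. There are $C>0$, $\gamma\in(0,1)$ such that
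\begin{equation} \label{eq:psi}
|\mu_Y(A\cap F^{-(m+j)}B)-\mu_Y(A)\mu_Y(B)|\le C\gamma^j\mu_Y(A)\mu_Y(B)
\end{equation}
for $A\in\cB_m$, $B\in\cB_\infty$, $j\ge0$. This is continued fraction mixing of the quotient Gibbs-Markov map~\cite{AD}. Finally, if $y,y'$ lie in one $(m+1)$-cylinder, then
\begin{equation} \label{eq:contr}
\dist(T^\ell F^jy,T^\ell F^jy')\le C(\gamma^j+\gamma^{m-j}),\qquad 0\le j\le m,\quad 0\le\ell<R(F^jy).
\end{equation}

Let $v:\Lambda\to\R^d$ be H\"older with mean zero. Then $V=v_R:Y\to\R^d$ has mean zero. After increasing $\gamma$, we have for $y,y',j$ as above and $0\le t\le R(F^jy)$ that
\begin{equation} \label{eq:reg}
|v_t(F^jy)-v_t(F^jy')|\ll R(F^jy)(\gamma^j+\gamma^{m-j}).
\end{equation}

We regard $v_t$ and $W_n$ as defined on $(\Delta,\PP)$. For $(y,\ell)\in\Delta$ and $j\ge0$, \emph{block $j$} is the time interval $[\sigma_j,\sigma_{j+1}]$, where $\sigma_0=-\ell$ and the length is $\rho_j=R(F^jy)$. Only blocks $0,\dots,n$ can meet $[0,n]$. Summing~\eqref{eq:psi} over the levels of $\Delta$ gives
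\begin{equation} \label{eq:psi2}
\PP(A\cap\{F^{m+j}y\in B\})=(1+O(\gamma^j))\,\PP(A)\mu_Y(B)
\end{equation}
whenever $m\ge1$, $j\ge0$, $B\in\cB_\infty$, and $A$ is determined by $\ell$ and the $m$-cylinder of $y$.

\subsection{The Chernov-Markarian-Zhang setting}
\label{sec:CMZ}

In the setting of~\cite[Section~2]{MV} there is an intermediate set $Y\subset X\subset\Lambda$, with normalized measure $\mu_X$, first return time $\varphi$ of mean $\bar\varphi=1/\mu(X)$, and first return map $f$. We call the orbit segments between visits to $X$ \emph{excursions}. One has $F=f^\tau$ and $R=\sum_{\ell<\tau}\varphi\circ f^\ell$, where $\tau$ has exponential tails and mean $\bar\tau$. The functions $\tau$ and $\varphi\circ f^\ell$, $\ell<\tau$, are constant on partition elements, and for $h\ge0$,
\begin{equation} \label{eq:Kac}
\int_Y\sum_{\ell<\tau}h\circ f^\ell\,d\mu_Y=\bar\tau\int_Xh\,d\mu_X .
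\end{equation}
The list of tower properties recalled in~\cite{MV} mentions only contraction along stable leaves. We use the usual two-sided estimate~\eqref{eq:contr}, and verify it for the billiard in Lemma~\ref{lem:contr}.

\subsection{Curves and decorated L\'evy processes}
\label{sec:curves}

Let $\cC$ be the set of continuous curves $u=(t,z):[0,1]\to[0,1]\times\R^d$ such that $t$ is nondecreasing and onto, and $z(0)=0$. Scalars act on $z$ only. Using the norm $|t|\vee|z|$, define
\[
d_1(u,u')=\inf_\chi\sup|u\circ\chi-u'|,\qquad d_2(u,u')=\text{Hausdorff distance between the images},
\]
where $\chi$ ranges over increasing homeomorphisms of $[0,1]$. These are pseudometrics, and $d_2\le d_1$. A c\`adl\`ag function is identified with its completed graph, and then $d_i$ is the $\cM_i$ metric~\cite{Whitt}. Spaces of this kind appear in~\cite{CKM,FFT,Whitt}.

For a closed interval $J$, let $\osc(u,J)=\diam\{z:(t,z)\in u,\ t\in J\}$. For $b\in(0,\infty]$, we write $u\in O_k(\eps,b)$ if there are closed intervals $J_1<\dots<J_k$ in $[0,1]$, with closed gaps $J_1',\dots,J_{k-1}'$ between them, such that
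\[
\osc(u,J_l)\ge\eps,\qquad |J_l'|\ge\eps,\qquad \osc(u,J_l')\le b|J_l'|\qquad\text{for all $l$}.
\]
Put $O_k(\eps)=O_k(\eps,\infty)$. Enlarging each $J_l$ by $\eps/4$ shows that
\begin{equation} \label{eq:nbhd}
u\in O_k(\eps),\quad d_2(u,u')\le\eps/4\quad\Longrightarrow\quad u'\in O_k(\eps/2).
\end{equation}
Test functions are defined as in the introduction, with uniform continuity taken with respect to $d_i$. We write $w_\Phi$ for the modulus of continuity of $\Phi$.

Fix $\alpha\in(1,2)$, $c>0$ and a Lipschitz profile $g:[0,1]\to\R^d$ with $g(0)=0$. Let $\nu$ and $L$ be as in the introduction. The curve $W\in\cC$ follows the graph of $g(1)L$, except that at a time $t$ where $L$ jumps by $r$ it runs through $\xi\mapsto(t,\,g(1)L(t-)+rg(\xi))$, $\xi\in[0,1]$. Allotting parameter length $r^2$ to such a jump and rescaling gives a continuous parametrization almost surely.

For $a\ge0$, let
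\[
D_a=\{(s,r)\in\R^k\times(0,\infty)^k:\ -ar_1<s_1,\quad s_l+ar_l<s_{l+1}\ \ (l<k),\quad s_k<1\}.
\]
For $(s,r)\in D_a$ and $a>0$, let $\omega_a(s,r)$ be the graph of
\[
t\mapsto\sum_{l=1}^k r_l\Big\{g\Big(\frac{t-s_l}{ar_l}\Big)-g\Big(\frac{-s_l}{ar_l}\Big)\Big\}.
\]
Let $\omega_0(s,r)$ be the curve that is horizontal except at the times $s_l$, where it runs through a translate of $r_lg$. The map $\omega_a:D_a\to(\cC,d_1)$ is continuous. Let $\nu_{k,a}$ be the image of $ds\,\nu^k(dr)$ under $\omega_a$.

\section{Statement of main results}
\label{sec:results}

We assume throughout that
\begin{equation} \tag{T} \label{T}
\mu_Y(R>t)\sim c\bar R\,t^{-\alpha}.
\end{equation}
For $y\in Y$, let $p_y(\xi)=v_{\xi R(y)}(y)$, $\xi\in[0,1]$. We measure its deviation from $R(y)g$ in three ways:
\[
e_0=\sup|p_y-Rg|,\qquad e_1=\inf_\chi\sup|p_y\circ\chi-Rg|,\qquad e_2=|V-Rg(1)|\vee H,
\]
where $H$ is the Hausdorff distance between the images of $p_y$ and $Rg$. Note that $e_2\le e_1\le e_0$. The \emph{shape condition} is
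\begin{equation} \tag{S$_i$} \label{S}
\mu_Y(e_i>t)=o(t^{-\alpha}).
\end{equation}
Some statements use a \emph{drift condition}: there are $b_0>0$ and a function $\zeta$ on $Y$ with exponential tails such that
\begin{equation} \tag{D} \label{D}
|v_t(y)-v_{t'}(y)|\ge b_0(t-t')-\zeta(y)\quad\text{for $0\le t'\le t\le R(y)$}.
\end{equation}

\begin{thm}[WIP with relative error] \label{thm:rel}
Let $i\in\{1,2\}$, and assume~\eqref{T} and~\eqref{S}. Then $W_n\to_wW$ in $(\cC,d_i)$. Moreover, \eqref{eq:main} holds for a test function $\Phi$ of order $k$ in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda_n^{k\alpha}=o(n^{\alpha-1})$;
\item[(b)] \eqref{D} holds, $\Phi$ has bounded support, and $\lambda_n=o(n^{1-1/\alpha})$.
\end{itemize}
If $g\not\equiv0$ and~\eqref{eq:main} holds for all test functions of order $k$, then $\lambda_n^{k\alpha}=o(n^{\alpha-1})$.
\end{thm}

\begin{thm}[Exact asymptotics] \label{thm:exact}
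Let $i\in\{1,2\}$, and assume~\eqref{T} and~\eqref{S}. Let $\lambda=\lambda_n\to\infty$ with $x/n\to a\in[0,\infty)$. If $a>0$, assume also~{\rm(S$_0$)}. Let $\Phi$ be a test function vanishing outside $O_k(\eps,b)$. Then
\[
\lambda^{k\alpha}\int_\Lambda\Phi(\lambda^{-1}W_n)\,d\mu\to\int\Phi\,d\nu_{k,a}\in\R
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda^{k\alpha}=o(n^{\alpha-1})$;
\item[(b)] \eqref{D} holds, $b<\infty$ and $ab<b_0$;
\item[(c)] $k=1$.
\end{itemize}
\end{thm}

Next we recall the hypotheses of~\cite[Theorem~3.2]{MV}. Let $d=1$, and define on $X$
\[
M_1=\max_{1\le\ell'\le\ell\le\varphi}(v_{\ell'}-v_\ell)\wedge\max_{1\le\ell'\le\ell\le\varphi}(v_\ell-v_{\ell'}),\qquad
M_2=\max_{0\le\ell\le\varphi}v_\ell-\min_{0\le\ell\le\varphi}v_\ell-|v_\varphi|.
\]

\begin{thm} \label{thm:MV}
In the setting of Section~\ref{sec:CMZ}, let $i\in\{1,2\}$ and suppose that on $(X,\mu_X)$:
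\begin{enumerate}
\item $n^{-1/\alpha}\sum_{j<n}(\varphi-\bar\varphi)\circ f^j$ converges in distribution to an $\alpha$-stable law $G$;
\item $v_\varphi-I\varphi\in L^p$ for some $I\ne0$, $p>\alpha$;
\item $n^{-1/\alpha}\max_{j\le n}M_i\circ f^j\to0$ in probability.
\end{enumerate}
Then~\eqref{T} and~\eqref{S} hold with $g(\xi)=I\xi$, and $W$ is the $\alpha$-stable L\'evy process with $W(1)=_d\bar\varphi^{-1/\alpha}IG$. In particular, \eqref{eq:main} holds for all $\cM_i$ test functions of order $k$ if and only if $\lambda_n=o(n^{(\alpha-1)/(k\alpha)})$.
\end{thm}

\begin{rmk}
(a) Let $A\subset O_k(\eps)$ be Borel, with $\nu_{k,0}(A)>0$ and $\nu_{k,0}(\partial A)=0$. By~\eqref{eq:nbhd}, the indicators of the closure and the interior of $A$ are monotone limits of test functions of order $k$. So Theorem~\ref{thm:exact}(a) and Proposition~\ref{prop:levy} give, for $\lambda\to\infty$ with $\lambda^{k\alpha}=o(n^{\alpha-1})$,
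\[
\mu(W_n\in\lambda A)\sim\PP(W\in\lambda A)\sim\nu_{k,0}(A)\lambda^{-k\alpha}.
\]
(b) The step function $x^{-1}v_{[nt]}$ used in~\cite{MV} is within $1/n$ of $\lambda^{-1}W_n$ in the metric $d_1$, for every $\lambda$. By~\eqref{eq:nbhd} and uniform continuity, it can replace $\lambda^{-1}W_n$ in Theorem~\ref{thm:MV}.
\end{rmk}

\section{Estimates for short blocks}
\label{sec:short}

Let $A:Y\to\R$ be either $R-\bar R$ or a coordinate of $V$. So $A$ has mean zero and $A\ll R$. For $K\ge1$, put
\[
U=A1_{\{R\le K\}}-\int_{\{R\le K\}}A\,d\mu_Y,\qquad U_j=\sum_{l<j}U\circ F^l .
\]
Let $U_j^*(y)$ be the supremum of $|U_j|$ over the $j$-cylinder containing $y$, and let $Z_n=\max_{j\le n}U_j^*$.

\begin{lemma} \label{lem:max}
Let $h=K+(nK^{2-\alpha})^{1/2}$. There is a constant $C$, independent of $n$ and $K$, such that $\PP(Z_n\circ F>t)\le Ce^{-t/(Ch)}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
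By~\eqref{eq:psi2}, it suffices to estimate $\mu_Y(Z_n>t)$. Let $R'=R1_{\{R\le K\}}$. By~\eqref{T}, $|R'|_2^2\ll K^{2-\alpha}$ and so $|U|_2^2\ll K^{2-\alpha}$. By~\eqref{eq:reg}, $U\circ F^m$ differs by $O(\gamma^mR'\circ F^m)$ from its conditional expectation $\widetilde U$ given $\cB_{2m+1}$. For $j\ge1$ take $m=[j/3]$. The Cauchy-Schwarz inequality and~\eqref{eq:psi} give
\[
\Big|\int U\cdot U\circ F^j\,d\mu_Y\Big|\le\Big|\int\widetilde U\cdot\widetilde U\circ F^j\,d\mu_Y\Big|+C\gamma^mK^{2-\alpha}\ll\gamma^{j/3}K^{2-\alpha}.
\]
Hence $|U_j|_2\ll h$ for $j\le n$.

By~\eqref{eq:reg} again, there is a constant $C_0$ such that $|U|\le C_0K$ and $U_j^*\le|U_j|+C_0K$ for all $j$. Thus $\mu_Y(U_j^*>t)\ll h^2/t^2$ for $j\le n$. Also $U^*_{j+l}\le U_j^*+U_l^*\circ F^j$.

Let $A_j(t)\in\cB_j$ be the set where $j$ is the first index with $U_j^*>t$. Suppose that $t\ge C_0K$. On $A_j(3t)$, $j\le n$, we have $|U_j|>2t$, so either $|U_n|>t$ or $U^*_{n-j}\circ F^j>t$. By~\eqref{eq:psi},
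\[
\mu_Y(Z_n>3t)\le\mu_Y(|U_n|>t)+C\sum_{j\le n}\mu_Y(A_j(3t))\,\mu_Y(U^*_{n-j}>t)\ll h^2/t^2 .
\]
Next, $U_j^*\le s+C_0K$ on $A_j(s)$. If in addition $Z_n>s+C_0K+t$, then $Z_n\circ F^j>t$. Summing over $j$ and using~\eqref{eq:psi},
\[
\mu_Y(Z_n>s+C_0K+t)\le C\mu_Y(Z_n>s)\,\mu_Y(Z_n>t).
\]
Take $t=C_1h$ with $C_1$ so large that $C\mu_Y(Z_n>t)\le e^{-1}$, and iterate in $s$.
\end{proof}

Let $B_t$ be the number of $j\in\{0,\dots,n\}$ with $\rho_j>t$. By~\eqref{T} and~\eqref{eq:psi2}, $\PP(\rho_0>t)\ll t^{1-\alpha}$ and $\PP(\rho_j>t)\ll t^{-\alpha}$ for $j\ge1$, and these bounds multiply for distinct indices. Hence for each fixed $m$,
\begin{equation} \label{eq:count}
\PP(B_t\ge m)\le\E\binom{B_t}{m}\ll(nt^{-\alpha})^m\quad\text{whenever $0<t\ll n$}.
\end{equation}

Given $\delta\in(0,1)$, call block $j$ \emph{long} if $\rho_j>\delta x$. Let $v^{\rm long}_t$ be the contribution to $v_t$ from the times that lie in long blocks.

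\begin{lemma} \label{lem:good}
Let $k\ge1$, $\lambda\ge1$ and $x\ll n$. There is an event $\cG$ with $\PP(\cG^c)\le C(\delta)\lambda^{-(k+1)\alpha}$ on which the following hold, with $C_k$ independent of $\delta$.
\begin{itemize}
\item[(a)] At most $k$ of the blocks $0,\dots,n$ are long.
\item[(b)] $\sup_{t\le n}|v_t-v_t^{\rm long}|\le C_k\delta x$.
\item[(c)] For $1\le j\le n$, the length of the part of $[0,\sigma_j]$ covered by long blocks differs from $\sigma_j-j\bar R$ by at most $C_k\delta x$.
\end{itemize}
\end{lemma}

\begin{proof}
We may suppose that $\lambda\ge\delta^{-2}$. Put $K=\lambda^{1/2}n^{1/\alpha}\le\delta x$. Then $nK^{-\alpha}\le1$, so $h\le2K$. Let $\cG$ be the event that $B_{\delta x}\le k$, that $B_K\le2k+1$, and that $Z_n\circ F\le\delta x$ for each choice of $A$. By~\eqref{eq:count} and Lemma~\ref{lem:max},
\[
\PP(\cG^c)\ll(\delta\lambda)^{-(k+1)\alpha}+\lambda^{-(2k+2)\alpha/2}+e^{-\delta\lambda^{1/2}/C}.
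\]
Since $A$ has mean zero, $n|\int_{\{R\le K\}}A\,d\mu_Y|\ll nK^{1-\alpha}\le K$. So on $\cG$, the blocks of length at most $K$ contribute $O(\delta x)$ to every sum $\sum_{l=1}^jA\circ F^l$ with $j\le n$. There are at most $2k+1$ blocks of length in $(K,\delta x]$, and each contributes $O(\delta x)$. The same bound holds for the two incomplete blocks at the ends of $[0,t]$, if they are not long. The coordinates of $V$ now give~(b), and $A=R-\bar R$ gives~(c).
\end{proof}

\section{Limit laws for long blocks}
\label{sec:long}

In this section $\lambda=\lambda_n\ge1$ and $x/n\to a\in[0,\infty)$. Fix $k\ge1$ and $\eps>0$. Assign to block $j$ the nominal time $t_j=j\bar R/n$ if $j\ge1$, and $t_0=-\ell/n$. Let $\cI$ be the random set of tuples $0\le j_1<\dots<j_k\le n$ with $\rho_{j_l}>\eps x$ for all $l$. The \emph{data} of a tuple are $(t_{j_l},\rho_{j_l}/x)_{l\le k}$. Put
\[
\Omega=\{(t,r)\in\R^k\times(\eps,\infty)^k:\ -ar_1<t_1<\dots<t_k<\bar R,\quad t_l>0\text{ for }l\ge2\}.
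\]

\begin{lemma} \label{lem:tuples}
(a) If $\Psi$ is bounded and Lebesgue almost everywhere continuous, then
\[
\lambda^{k\alpha}\,\E\sum_{\cI}\Psi({\rm data})\to\int_\Omega\Psi\,dt\,\nu^k(dr).
\]
(b) Assume~\eqref{S} and fix $\delta>0$. The expected number of tuples in $\cI$ with $e_i(F^{j_l}y)>\delta x$ for some $l$ is $o(\lambda^{-k\alpha})$.
\end{lemma}

\begin{proof}
Let $m=[\sqrt n]$. Call a tuple \emph{spaced} if $j_1\notin[1,m]$ and consecutive indices differ by more than $2m$. By the bounds preceding~\eqref{eq:count}, the other tuples contribute $O(mn^{-1}\lambda^{-k\alpha})$.

(a) By~\eqref{eq:psi2}, the law of the data of a spaced tuple is $1+O(\gamma^m)$ times a product measure. For $j\ge1$ the factor is $\delta_{t_j}\times\mu_Y(R/x\in\cdot)$. For $j=0$ it is
\[
\bar R^{-1}\sum_{\ell\ge0}\delta_{-\ell/n}\times\mu_Y(R/x\in\cdot\,,\ R>\ell).
\]
Condition~\eqref{T} says that $\lambda^\alpha n\bar R^{-1}\mu_Y(R>rx)\to\nu(r,\infty)$. Restrict to $r>\eps$ and multiply by $\lambda^\alpha$. Then the sum of the factors with $1\le j\le n$ converges weakly to $dt\,\nu(dr)$ on $\{0<t<\bar R\}$. The factor with $j=0$ converges weakly to $dt\,\nu(dr)$ on $\{-ar<t<0\}$; it is tight because it gives mass $O(M^{1-\alpha})$ to $\{r>M\}$. Taking products proves~(a).

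(b) By~(a), we may discard tuples containing a block longer than $n^2$. Let $E$ be the union of the $(2m+1)$-cylinders that meet $F^{-m}\{e_i>\delta x,\ R\le n^2\}$. For fixed $R$, the quantity $e_i$ is a $1$-Lipschitz function of $p_y$ in the supremum norm. By~\eqref{eq:reg}, $e_i\circ F^m$ varies by $O(n^2\gamma^m)$ on each of these cylinders. Hence for large $n$,
\[
E\subset F^{-m}E',\qquad E'=\{e_i>\delta x/2\}.
\]
Consider a spaced tuple with $j_l>0$. The event $\{F^{j_l-m}y\in E\}$ depends only on the partition elements at times $j_l-m,\dots,j_l+m$, and these times include neither $0$ nor the other indices. So in the product bound, the factor $x^{-\alpha}$ for the index $j_l$ is replaced by $\mu_Y(E')=o(x^{-\alpha})$.

If $j_l=0$, write the probability as an integral over $Y$ with weight $R/\bar R$, and compose the integrand with $F^m$. By~\eqref{eq:psi}, the factor $x^{1-\alpha}$ is replaced by $\int_{E'}R\,d\mu_Y$. For every $M$, this is at most $Mx\mu_Y(E')+C(Mx)^{1-\alpha}$, so it is $o(x^{1-\alpha})$. Summing over tuples proves~(b).
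\end{proof}

Let $N_n(\eps)$ be the number of blocks of length greater than $\eps x$ that meet $[0,n]$.

\begin{prop} \label{prop:key}
Suppose that $\lambda\to\infty$ and that~\eqref{S} holds for some $i\in\{1,2\}$. If $a>0$, assume~{\rm(S$_0$)}. Then for every bounded, uniformly $d_i$-continuous $\Phi$,
\[
\lambda^{k\alpha}\,\E\big[\Phi(\lambda^{-1}W_n);\,N_n(\eps)\ge k\big]\to\int_{D_a\cap\{\min r_l>\eps\}}\Phi(\omega_a(s,r))\,ds\,\nu^k(dr).
\]
\end{prop}

\begin{proof}
Given $(t,r)$, define
\[
s_1=t_1,\qquad s_l=t_l+(t_1\wedge0)+a(r_1+\dots+r_{l-1})\quad(l\ge2).
\]
This change of variables has Jacobian one. It maps $\Omega\cap\{s_k<1\}$ onto $D_a\cap\{\min r_l>\eps\}$, since $t_k\le s_k$ and $\bar R\ge1$. Let $\Psi(t,r)=\Phi(\omega_a(s,r))$ if $(s,r)\in D_a$, and $\Psi=0$ otherwise. Put $\Sigma_n=\sum_\cI\Psi({\rm data})$. By Lemma~\ref{lem:tuples}(a), $\lambda^{k\alpha}\E\Sigma_n$ has the required limit. We compare $\Sigma_n$ with
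\[
\Sigma_n'=\Phi(\lambda^{-1}W_n)1_{\{N_n(\eps)\ge k\}}.
\]
Both vanish when $\cI$ is empty.

Fix $\kappa>0$, and then $\delta\in(0,\eps\wedge1)$ with $C_k\delta a<\kappa/2$. Let $\cG$ be as in Lemma~\ref{lem:good}. If $\#\cI\ge2$, then $B_{\eps x}\ge k+1$ and $\#\cI\le(k+1)\binom{B_{\eps x}}{k+1}$. So by~\eqref{eq:count}, the set $\cG^c$ contributes $o(\lambda^{-k\alpha})$ to both $\E|\Sigma_n|$ and $\E|\Sigma'_n|$.

Write $e=e_i$ if $a=0$, and $e=e_0$ if $a>0$. Call a tuple \emph{exceptional} if one of the following holds:
\begin{itemize}
\item $e>\delta x$ for one of its blocks;
\item $\max r_l>1/\kappa$, or $|s_k-1|\le\kappa$;
\item $s_k<1$ and $(s,r)\notin D_a$.
\end{itemize}
By Lemma~\ref{lem:tuples}, the expected number of exceptional tuples is $(q(\kappa)+o(1))\lambda^{-k\alpha}$, where $q(\kappa)\to0$ as $\kappa\to0$.

On $\cG\cap\{\cI\ne\emptyset\}$ there is exactly one tuple, and it consists of all the long blocks with index at most $n$. Suppose that it is not exceptional. By Lemma~\ref{lem:good}(c),
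\begin{equation} \label{eq:time}
|\sigma_{j_l}/n-s_l|\le C_k\delta a+o(1)\quad\text{for all $l$},
\end{equation}
uniformly. If $s_k>1+\kappa$, the last long block starts after time $n$, and $\Sigma_n=\Sigma_n'=0$. If $s_k<1-\kappa$, all $k$ blocks meet $[0,n]$. We claim that in this case
\begin{equation} \label{eq:close}
d_i(\lambda^{-1}W_n,\omega_a(s,r))\le C\delta+o(1),
\end{equation}
with $C$ independent of $\delta$ and $\kappa$. By Lemma~\ref{lem:good}(b), we may replace $\lambda^{-1}W_n$ by $t\mapsto x^{-1}v^{\rm long}_{nt}$.

If $a>0$, replace the path in the $l$th long block by $\rho_{j_l}g$, traversed over the same time interval. This changes the rescaled path by at most $2\delta$ in the supremum norm. By~\eqref{eq:time} and the Lipschitz property of $g$, moving its starting time to $s_l$ and changing its duration to $ar_l$ costs $O(\delta)+o(1)$. This gives~\eqref{eq:close}.

If $a=0$, then $j_1\ge1$. The long blocks have length $o(n)$ and lie inside $[0,n]$, at rescaled times $s_l+o(1)$. Both curves consist of $k+1$ horizontal pieces alternating with $k$ block pieces. Corresponding pieces start at heights differing by at most $k\delta$, since $|V-Rg(1)|\le e_i\le\delta x$ for each long block. By the definition of $e_i$, corresponding pieces are at $d_i$-distance at most $(k+1)\delta+o(1)$. This gives~\eqref{eq:close} again.

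Since $\PP(\cI\ne\emptyset)\ll\lambda^{-k\alpha}$, we obtain
\[
\limsup_{n\to\infty}\lambda^{k\alpha}\E|\Sigma_n-\Sigma_n'|\ll w_\Phi(2C\delta)+q(\kappa),
\]
with implied constant independent of $\delta$ and $\kappa$. Let $\delta\to0$ and then $\kappa\to0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:rel} and~\ref{thm:exact}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:good} with $\delta$ so small that $2C_k\delta\le\eps/2$. Suppose that $\cG$ occurs and that $\Phi(\lambda^{-1}W_n)\ne0$. Let $J_l$, $J_l'$ be intervals showing that $\lambda^{-1}W_n\in O_k(\eps,b)$. Then $v^{\rm long}$ oscillates by at least $\eps x/2$ on $nJ_l$. There are at most $k$ long blocks, so $nJ_l$ meets a block of length greater than $\eps_1x$, for any fixed $\eps_1>0$ with $2k|v|_\infty\eps_1<\eps$.

Hence $N_n(\eps_1)\ge k$, unless some block $j\le n$ contains a gap $nJ_l'$. We show that this last possibility has probability $o(\lambda^{-k\alpha})$.

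In case~(c) there are no gaps. In case~(a), it forces $\rho_j\ge\eps n$, which has probability $O(n^{1-\alpha})=o(\lambda^{-k\alpha})$ by~\eqref{eq:count}. In case~(b), condition~\eqref{D} gives
\[
\zeta(F^jy)\ge(b_0n-bx)|J_l'|\ge c'n
\]
for some $c'>0$ and all large $n$. Since $R\in L^p$ for some $p>1$, H\"older's inequality shows that $\PP(\max_{j\le n}\zeta\circ F^j\ge c'n)$ is exponentially small in $n$.

By Proposition~\ref{prop:key}, $\lambda^{k\alpha}\int\Phi(\lambda^{-1}W_n)\,d\mu$ converges to the integral of $\Phi\circ\omega_a$ over $D_a\cap\{\min r_l>\eps_1\}$, for every small $\eps_1$. The same argument applies to $|\Phi|$. Therefore $\Phi\circ\omega_a$ vanishes almost everywhere outside this set, and the limit is $\int\Phi\,d\nu_{k,a}$.
\end{proof}

Next we prove the ordinary WIP. It is known in the settings of~\cite{CKM,FFMT,MV}; we include the argument to cover our hypotheses.

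\begin{prop} \label{prop:WIP}
Under~\eqref{T} and~\eqref{S} with $i\in\{1,2\}$, we have $W_n\to_wW$ in $(\cC,d_i)$.
\end{prop}

\begin{proof}
Take $x=n^{1/\alpha}$ and fix $\delta\in(0,1)$. Let $W^\delta$ be constructed like $W$, using only the jumps of $L$ larger than $\delta$ and their compensating drift $-t\int_\delta^\infty r\,d\nu$. The remainder of $L$ is a martingale with variance $O(\delta^{2-\alpha})$. So $d_1(W^\delta,W)\to0$ in probability as $\delta\to0$.

Let $W_n^\delta$ be constructed like $W^\delta$ from the points $(t_j,\rho_j/x)$ with $0<t_j<1$ and $\rho_j>\delta x$. By Lemma~\ref{lem:tuples}(a), all factorial moments of this point process converge to those of the Poisson process with intensity $dt\,\nu(dr)$. So the point process converges in distribution, and $W_n^\delta\to_wW^\delta$ by the continuous mapping theorem.

By the ergodic theorem, $\max_{j\le n}|\sigma_j-j\bar R|=o(n)$ almost surely. Together with Lemma~\ref{lem:tuples}, this shows that with probability tending to one, the long blocks meeting $[0,n]$ are exactly those used in $W^\delta_n$, and they lie inside $[0,n]$ at rescaled times $t_j+o(1)$. Their number is tight, and the sum of their errors $e_i/x$ tends to zero in probability.

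Apply Lemma~\ref{lem:max} with $K=\delta x$, so that $h\ll\delta^{1-\alpha/2}x$. The contribution of the other blocks up to index $j$ is $j\int_{\{R\le K\}}V\,d\mu_Y$, with an error of order $\delta^{1-\alpha/2}x$ in probability, uniformly in $j\le n$. Incomplete short blocks contribute $O(\delta x)$. Finally, $|V-Rg(1)|\le e_i$, so~\eqref{T} and~\eqref{S} give
\[
\frac{n}{\bar Rx}\int_{\{R\le K\}}V\,d\mu_Y=-\frac{n}{\bar Rx}\int_{\{R>K\}}V\,d\mu_Y\to-g(1)\int_\delta^\infty r\,d\nu .
\]
Matching pieces as in the proof of~\eqref{eq:close}, we obtain
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\big(d_i(W_n,W_n^\delta)>\kappa\big)=0\quad\text{for all $\kappa>0$}.
\]
The result follows from~\cite[Theorem~3.2]{Bill}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
To prove~\eqref{eq:main}, it suffices to consider sequences $\lambda\in[1,\lambda_n]$ that converge in $[1,\infty]$. If the limit is finite, use Proposition~\ref{prop:WIP} and the uniform continuity of $\Phi$. If it is infinite, use Theorem~\ref{thm:exact} with $a=0$, together with Proposition~\ref{prop:levy}. For case~(b), note that a curve in $O_k(\eps)$ with $|z|\le M$ lies in $O_k(\eps,2M/\eps)$.

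It remains to prove necessity. Let $D=\diam g([0,1])>0$. For small $\kappa>0$, consider the points $(y,\ell)$ with
\[
n/2<R(y)\le n,\qquad e_2(y)\le\kappa n,\qquad \ell\le\kappa n .
\]
By~\eqref{T} and~\eqref{S}, they have probability at least $c'n^{1-\alpha}$ for some $c'>0$ and all large $n$. For these points, the path $z(t)=n^{-1}v_{nt}$ satisfies $|z(t)-z(s)|\ge D/4$ for some $s<t$.

Let $\xi_l$ be the first time from $s$ onwards at which $|z-z(s)|$ reaches $lD/(8k+4)$, for $0\le l\le2k+1$. Since $z$ is $|v|_\infty$-Lipschitz, the intervals $[\xi_{2l},\xi_{2l+1}]$ show that $z\in O_{k+1}(\eps)$, with $\eps>0$ independent of $n$. The same holds for $(n/x)z=\lambda^{-1}W_n$ whenever $x\le n$.

Let $\Phi=\max\{1-4\eps^{-1}d_2(\cdot,O_{k+1}(\eps)),0\}$. By~\eqref{eq:nbhd}, this is a test function of order $k+1$, hence also of order $k$. Suppose that $\lambda_n^{k\alpha}n^{1-\alpha}$ is bounded below along a subsequence, and take $\lambda=\lambda_n\wedge n^{1-1/\alpha}$. Along this subsequence, $\lambda^{k\alpha}\int\Phi(\lambda^{-1}W_n)\,d\mu\ge c'\lambda^{k\alpha}n^{1-\alpha}$ is bounded below. But $\lambda^{k\alpha}\E\,\Phi(\lambda^{-1}W)\ll\lambda^{-\alpha}\to0$ by Proposition~\ref{prop:levy}. So~\eqref{eq:main} fails.
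\end{proof}

\section{Proof of Theorem~\ref{thm:MV}}
\label{sec:CMZproof}

By~\cite[Lemma~5.1(b)]{MV}, hypothesis~1 implies that $n^{-1/\alpha}\sum_{j<n}(R-\bar R)\circ F^j$ converges in distribution to $\bar\tau^{1/\alpha}G$. By Gou\"ezel~\cite[Theorem~1.5]{G}, applied to the quotient Gibbs-Markov map, the same is true for independent copies of $R$. Hence $\mu_Y(R>t)\sim\bar\tau c_Gt^{-\alpha}$, where $c_Gt^{-\alpha}$ is the tail of the L\'evy measure of $G$. As $\bar R=\bar\tau\bar\varphi$, this is~\eqref{T} with $c=c_G/\bar\varphi$.

Suppose that $I>0$; otherwise replace $v$ by $-v$. Put
\[
H=v_\varphi-I\varphi,\qquad H^*=\sum_{\ell<\tau}|H|\circ f^\ell,\qquad M^*=\max_{\ell<\tau}M_i\circ f^\ell .
\]
We claim that
\begin{equation} \label{eq:e}
e_i\ll M^*+H^*+1 .
\end{equation}

Let $i=2$. Each excursion stays within $M_2$ of the segment joining its endpoints, and all these endpoints are within $H^*$ of $[0,IR]$. So the image of $p_y$ lies within $M^*+H^*$ of $[0,IR]$. It also contains the segment joining $0$ to $V$, and $|V-IR|\le H^*$. This proves~\eqref{eq:e}.

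Let $i=1$. If the first maximum in the definition of $M_1$ is the smaller, then the largest drop during the excursion is at most $M_1+|v|_\infty$. Otherwise $I\varphi+H\le M_1+|v|_\infty$, and the largest drop is at most $|v|_\infty\varphi\ll M_1+|H|+1$. Any run of complete excursions in a block drops by at most $H^*$. So the largest drop $D$ of $p_y$ satisfies $D\ll M^*+H^*+1$. Now $p_y$ is within $D$ of its running maximum, which is monotone and ends within $D+H^*$ of $IR$. Hence $e_1\le2D+H^*$, proving~\eqref{eq:e}.

By hypothesis~2 and~\cite[Proposition~6.1]{MV}, $H^*\in L^{p'}(Y)$ for all $p'<p$. So $\mu_Y(H^*>t)=o(t^{-\alpha})$, and it remains to prove the same for $M^*$.

Fix $\delta>0$, and let $Z$ be the number of $j<n$ with $M^*\circ F^j>\delta n^{1/\alpha}$. By~\eqref{eq:Kac}, $\mu_Y\le\bar\tau\mu_X$. Hypothesis~3 and the ergodic theorem for $\tau$ therefore give $\mu_Y(Z>0)\to0$. Since $M^*\ll R$, it follows from~\eqref{T} and~\eqref{eq:psi} that $\int Z^2\,d\mu_Y$ is bounded. By the Cauchy-Schwarz inequality,
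\[
n\mu_Y(M^*>\delta n^{1/\alpha})=\int Z\,d\mu_Y\ll\mu_Y(Z>0)^{1/2}\to0 .
\]
This proves~\eqref{S}. The last assertion follows from Theorem~\ref{thm:rel}. \qed

\section{Billiards with cusps at flat points}
\label{sec:JZ}

We return to Example~\ref{ex:JZ}. By Zhang~\cite{Zhang} (see~\cite[Section~8]{MV}), the billiard fits into Section~\ref{sec:CMZ} with $X=(\Gamma_3\cup\dots\cup\Gamma_{n_0})\times[0,\pi]$. The base $Y$ has a product structure formed by stable and unstable manifolds of $f$.

We use three published estimates. By~\cite[Lemmas~2.2 and~3.2]{JZ}, there exists $\eps_0>0$ such that
\begin{equation} \label{eq:JZ}
\mu_X(\varphi>t)\sim c\bar\varphi\,t^{-\alpha},\qquad
\mu_X(\varphi>t,\ \varphi\circ f^j>t)\ll t^{-\alpha-\eps_0}\quad(1\le j\le t).
\end{equation}
By~\cite[Proposition~8.1]{MV}, there exists $\delta_0\in(0,1)$ such that on $X$,
\begin{equation} \label{eq:profile}
|v_t-\varphi\,g(t/\varphi)|\ll\varphi^{1-\delta_0},\qquad 0\le t\le\varphi .
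\end{equation}
This is stated there for integer $t$ and $I_v(\pi)>0$, and extends by interpolation and linearity. Note that $g'(I_1(s)/I_1(\pi))=\tv(s)$. So $g'$ is H\"older and has the same range as $\tv$.

\begin{lemma} \label{lem:contr}
Estimate~\eqref{eq:contr} holds.
\end{lemma}

\begin{proof}
Let $\cK$ denote the curvature of $\partial Q$. For an arc $S\subset\Lambda$, put $\Theta(S)=\int_S(|d\theta|+\cK|dq|)$. Along an unstable arc, the outgoing velocity turns at rate $|d\theta|+\cK|dq|$ and the incoming velocity at rate $|d\theta|-\cK|dq|\ge0$; see~\cite[Chapters~3 and~4]{CM}. The outgoing velocities on $S$ are the incoming velocities on $TS$. Hence $\Theta(S)\le\Theta(TS)$ whenever $T$ is smooth on $S$.

The curvature is bounded below by a multiple of the $(\beta-2)$th power of the distance to the vertex. So $\diam S\ll\Theta(S)^{1/(\beta-1)}$. It follows that if $S\subset X$ is an unstable arc on which $f$ is smooth, then
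\[
\diam T^\ell S\ll|fS|^{1/(\beta-1)}\quad\text{for $0\le\ell\le\varphi$},
\]
where $|\cdot|$ denotes length. By time reversal, $\diam T^\ell S\ll|S|^{1/(\beta-1)}$ for stable arcs.

Two points of an $(m+1)$-cylinder are joined by a stable arc followed by an unstable arc. By uniform hyperbolicity of $f$, the $f$-iterates of these arcs during block $j\le m$ have lengths $O(\gamma^j)$ and $O(\gamma^{m-j})$ respectively. This gives~\eqref{eq:contr} after increasing $\gamma$.
\end{proof}

\begin{lemma} \label{lem:S0}
Conditions~\eqref{T} and~{\rm(S$_0$)} hold.
\end{lemma}

\begin{proof}
Let $\varphi^*=\max_{\ell<\tau}\varphi\circ f^\ell$, and put $p=(\log t)^2$. Then $\int_{\{\tau>p\}}\tau\,d\mu_Y=o(t^{-\alpha})$. On $\{\tau\le p\}$, count the pairs of excursions in the block that are both longer than $t/p$. By~\eqref{eq:Kac} and~\eqref{eq:JZ}, the expected number is $O(p(t/p)^{-\alpha-\eps_0})=o(t^{-\alpha})$. Consequently,
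\[
\mu_Y(R-\varphi^*>t)=o(t^{-\alpha}),\qquad \mu_Y(\varphi^*>t)=\bar\tau\mu_X(\varphi>t)+o(t^{-\alpha}),
\]
where the second estimate uses~\eqref{eq:Kac} and inclusion-exclusion. Together these give~\eqref{T}.

Apply~\eqref{eq:profile} to the longest excursion, and bound the contribution of the others by $|v|_\infty(R-\varphi^*)$. The function $(r,t)\mapsto rg(t/r)$ is Lipschitz, so $e_0\ll(R-\varphi^*)+R^{1-\delta_0}$. Both terms have tails $o(t^{-\alpha})$.
\end{proof}

\begin{lemma} \label{lem:D}
If $0<b_0<\min|\tv|$, then~\eqref{D} holds.
\end{lemma}

\begin{proof}
We may suppose that $\tv>0$. After the first collision of an excursion, the collisions alternate between $\Gamma_1$ and $\Gamma_2$. Each of these, except possibly the first and last, decreases the angle between the velocity and the positive $s$-axis by twice the inclination of the wall. So for each $s_0>0$, the number of collisions with $s\ge s_0$ is bounded over all excursions.

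At two consecutive collisions with $s<s_0$, the oriented walls are almost antiparallel. The collision angles are therefore $\theta$ on $\Gamma_1$ and $\pi-\theta+o(1)$ on $\Gamma_2$, uniformly as $s_0\to0$. The two values of $v$ add up to $2\tv(\theta)+o(1)$, which is at least $2b_0$ when $s_0$ is small. Grouping collisions in pairs, we get $v_t-v_{t'}\ge b_0(t-t')-C$ within each excursion. Hence~\eqref{D} holds with $\zeta=C\tau$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B1} and~\ref{thm:B3}]
By Lemmas~\ref{lem:contr}--\ref{lem:D}, these follow from Theorem~\ref{thm:rel}, and from Theorem~\ref{thm:exact}(b),(c) with $x=n$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B2}]
That (b) implies (a) follows from Lemma~\ref{lem:D} and Theorem~\ref{thm:rel}(b).

Conversely, suppose that $\tv$ has a zero. Replacing $v$ by $-v$ if necessary, $g'$ takes all sufficiently small positive values. Let $\eta$ be a H\"older exponent for $g'$. Choose $\kappa>0$ so small that
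\[
(1+\kappa)(1-\delta_0)<1-\kappa\eta/2,\qquad \alpha\kappa(1+\eta)<\alpha-1 .
\]
Put $N=n^{1+\kappa}$ and $x=n^{1-\kappa\eta/2}$. For large $n$, we have $\lambda\ge1$ and there exists $\xi_n\in[0,1]$ with $g'(\xi_n)=x/n$.

Consider an excursion with $N<\varphi\le2N$. There are at least $n$ integers $\ell\in[0,\varphi-n]$ with $|\ell-\xi_n\varphi|\le3n$. By~\eqref{eq:JZ}, the points at these positions in such excursions form a set of $\mu$-measure at least $c'nN^{-\alpha}$. For these points, \eqref{eq:profile} gives, uniformly in $t\in[0,1]$,
\[
x^{-1}v_{nt}=\frac{nt}{x}\big\{g'(\xi_n)+O((n/N)^\eta)\big\}+O(N^{1-\delta_0}/x)=t+o(1).
\]
The graph $u_0$ of the identity lies in $O_3(1/5)$. By~\eqref{eq:nbhd}, $\Phi=\max\{1-20\,d_1(\cdot,u_0),0\}$ is a boundedly supported test function of order $3$, hence of order $2$. By Proposition~\ref{prop:levy}, $\lambda^{2\alpha}\E\,\Phi(\lambda^{-1}W)\to0$. On the other hand, for large $n$,
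\[
\lambda^{2\alpha}\int_\Lambda\Phi(\lambda^{-1}W_n)\,d\mu\ge\tfrac12c'\,x^{2\alpha}n^{-1}N^{-\alpha}=\tfrac12c'\,n^{\alpha-1-\alpha\kappa(1+\eta)}\to\infty .
\]
Since $x=o(n)$, statement~(a) fails for $k=2$.
\end{proof}

\appendix
\section{Rare events for the decorated L\'evy process}

For undecorated L\'evy processes, results of the following type are due to~\cite{RBZ}. We give a proof that allows for the decorations.

\begin{prop} \label{prop:levy}
If $\Phi$ is a test function of order $k$, then $\lambda^{k\alpha}\E\,\Phi(\lambda^{-1}W)\to\int\Phi\,d\nu_{k,0}$ as $\lambda\to\infty$, and the limit is finite.
\end{prop}

\begin{proof}
Let $\Phi$ vanish outside $O_k(\eps)$. Fix a small $\delta>0$ and put $K=\lambda^{1/2}$. Let $L^K$ be the compensated sum of the jumps of $L$ of size at most $K$. Then
\[
\log\E\, e^{\pm L^K(1)/K}\le K^{-2}\int_0^Kr^2\,d\nu\ll1 .
\]
By Doob's inequality, $\PP(\sup_{[0,1]}|L^K|>\delta\lambda)\ll e^{-\delta K}$. Outside a further event of probability at most $C(\delta)\lambda^{-(k+1)\alpha}$, at most $2k+1$ jumps exceed $K$ and at most $k$ exceed $\delta\lambda$. The compensator of the jumps exceeding $K$ is bounded.

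Let $\omega$ be the curve, horizontal between its jumps, that is built from the decorated jumps of $\lambda^{-1}L$ exceeding $\delta$. Outside the above events, $\lambda^{-1}W$ and $\omega$ have parametrizations with equal time components and with space components within $C\delta$. If $\Phi(\lambda^{-1}W)\ne0$, then each interval $J_l$ must contain a jump of $\lambda^{-1}L$ larger than $\eps_1$. Here $\eps_1>0$ depends only on $\eps$, $k$ and $g$, and we take $\delta<\eps_1$. These $k$ jumps are then all the jumps of $\omega$.

The jumps of $\lambda^{-1}L$ form a Poisson process with intensity $\lambda^{-\alpha}ds\,\nu(dr)$. Hence
\[
\lambda^{k\alpha}\E\,\Phi(\lambda^{-1}W)=e^{-c(\eps_1\lambda)^{-\alpha}}\int_{D_0\cap\{\min r_l>\eps_1\}}\Phi(\omega_0(s,r))\,ds\,\nu^k(dr)+O(w_\Phi(C\delta))+o(1).
\]
For small $\eps_1$, the integrand vanishes on the rest of $D_0$. Let $\lambda\to\infty$ and then $\delta\to0$.
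\end{proof}

\end{document}
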